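\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\sacks}{\mathbb{S}^{\mathrm{Club}}_\kappa}
\newcommand{\seq}{2^{<\kappa}}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\restric}{{\upharpoonright}}
\newcommand{\splitting}{\mathsf{Split}}
\newcommand{\stem}{\mathsf{stem}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\cf}{\mathrm{cf}}

\title{Generic Sacks trees and Cohen $\kappa$-reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Theorem 12 of \cite{Lag19} states that a $<\kappa$-closed extension containing an absolute generic club Sacks tree contains a Cohen $\kappa$-real. We point out a gap in its proof, which affects every $\kappa$, and give a short argument of a different kind. It proves the statement when $\kappa$ is not inaccessible, when some stationary subset of $\kappa$ reflects at no inaccessible (in particular when $\kappa$ is not Mahlo), and for every $\kappa$ when the ground model is $L$. We do not obtain the statement in full: for the remaining Mahlo cardinals we have neither a proof nor a counterexample.
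\end{abstract}

\section{Introduction}

The subject of this note is the effect of adding a tree all of whose branches are generic for the club Sacks forcing $\sacks$ of Kanamori \cite{Kan80}. On $\omega$, a tree of Sacks reals can be added without adding Cohen reals \cite{LShV93}. The main theorem of Laguzzi \cite{Lag19} asserts that this is impossible at an uncountable regular $\kappa=\kappa^{<\kappa}$, for $<\kappa$-closed forcings.

The proof in \cite{Lag19} records information in the lengths of splitting nodes, and then reads it from a subtree, where it may have been lost (Remark \ref{gap}). We know of no other proof. Our idea is to record the information in the two stems that follow a splitting node. If the node still splits in a subtree, then these stems can only get longer, so nothing is lost. We also build several candidates at once and show that one of them is Cohen. No partition into stationary sets is needed. For successor $\kappa$, the whole proof consists of Section \ref{main} and the first three lines of Section \ref{acc}.

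\emph{Our result is weaker than the one stated in \cite{Lag19}}, because Theorem \ref{thm} has an extra hypothesis when $\kappa$ is inaccessible. The hypothesis holds for all non-Mahlo cardinals, but it fails, for instance, for measurable ones. In the last section we relate the missing case to an open question of Khomskii, Koelbing, Laguzzi and Wohofsky \cite{KKLW23}.

Several ingredients are borrowed. Forcing a branch through the generic tree, and using one string for many initial segments at once, both come from \cite{Lag19}; for the former see also \cite{LMS20}. Listing $\mu$ candidates at $\kappa=\mu^+$ is the idea behind results of Hyttinen and of Matet and Shelah on eventually different functions (see \cite[Section 2]{vdV25}). The second construction in Section \ref{acc} is in the spirit of the classical fact that two successive infinitely often equal reals yield a Cohen real (see \cite{BJ95}). The induction in Claim \ref{serve} follows the pattern of walks on ordinals \cite{Tod07}, and the argument for $L$ is the one Jensen used for $\diamondsuit^*$.

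\section{Definitions and notation}

We fix an uncountable regular $\kappa$ with $\kappa^{<\kappa}=\kappa$ and an enumeration $\{s_\xi:\xi<\kappa\}$ of $\seq$. ``Inaccessible'' means strongly inaccessible. The length of a sequence $t$ is $|t|$, and $t\restric\beta=t$ if $\beta\geq|t|$.

\begin{itemize}
\item A set $D\subseteq\seq$ is \emph{open dense} if it is closed under extensions and every sequence has an extension in $D$. An intersection of fewer than $\kappa$ such sets is open dense. We say that $z\in2^\kappa$ \emph{meets} $D$ if an initial segment of $z$ is in $D$, and that $z$ is \emph{Cohen over $V$} if it meets every open dense $D\in V$.

\item $\sacks$ consists of the perfect $<\kappa$-closed trees $S\subseteq\seq$ such that the splitting levels along each branch form a club. It is ordered by inclusion. We write $[S]$ for the set of branches, $\splitting(S)$ for the set of splitting nodes, $\stem(S)$ for the shortest of them, and $S_t$ for the set of nodes comparable with $t$. For $t\in\splitting(S)$ put
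\[
\nxt(t,S):=\big(\stem(S_{t\conc0}),\ \stem(S_{t\conc1})\big).
\]

\item An \emph{embedding into $S$} is a map $e:\seq\to\splitting(S)$ that is continuous at limits and satisfies $e(\sigma\conc i)\supseteq e(\sigma)\conc i$. One can build embeddings by recursion, since the union of a chain of fewer than $\kappa$ splitting nodes is splitting. The initial segments of the nodes $e(\sigma)$ form a tree $S^e\in\sacks$. Its splitting nodes are exactly the $e(\sigma)$, and $\nxt(e(\sigma),S^e)=(e(\sigma\conc0),e(\sigma\conc1))$.

\item We use \emph{Bernstein's construction}. If $\lambda$ is infinite, $\mathcal K$ is a family of at most $\lambda$ sets of size $\lambda$, and $Y\neq\emptyset$ has size at most $\lambda$, then some function maps every $K\in\mathcal K$ onto $Y$. (List the pairs $(K,y)$ in order type at most $\lambda$, and at each step send an unused point of $K$ to $y$.)
\end{itemize}

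\begin{definition}[\cite{Lag19}]
A tree $T$ is an \emph{absolute $\sacks$-generic tree over $V$} if, in every $<\kappa$-closed forcing extension of $V$ containing it, $T$ is a club Sacks tree and all its branches are $\sacks$-generic over $V$.
\end{definition}

\section{$\kappa$-Sacks trees}

\subsection{Coding at splitting nodes}\label{main}

Our goal is the following.

\begin{theorem}\label{thm}
Let $N$ be a $<\kappa$-closed forcing extension of $V$ containing an absolute $\sacks$-generic tree $T$ over $V$. Assume that one of the following holds in $V$:
\begin{enumerate}
\item[(a)] $\kappa$ is not inaccessible;
\item[(b)] there is a stationary $Z\subseteq\kappa$ such that $Z\cap\beta$ is nonstationary in $\beta$ for every inaccessible $\beta<\kappa$;
\item[(c)] every bounded subset of $\kappa$ is constructible.
\end{enumerate}
Then $N$ contains a Cohen $\kappa$-real over $V$.
\end{theorem}

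If $\kappa$ is inaccessible but not Mahlo, then any club of singular cardinals witnesses (b). The hypotheses are used only to obtain the following object in $V$.

\begin{definition}
A set $E\subseteq\seq\times\seq$ is \emph{large} if for all $S_0,S_1\in\sacks$ there is $(u,v)\in S_0\times S_1$ such that $(u',v')\in E$ whenever $u'\supseteq u$ and $v'\supseteq v$.

A \emph{code} is a family $\{F_i:i<\mu\}$, with $\mu<\kappa$, of maps $F_i:\seq\times\seq\to\seq$ such that $\bigcup_{i<\mu}F_i^{-1}[D]$ is large for every open dense $D$.
\end{definition}

\begin{lemma}[Coding Lemma]\label{coding}
Each of (a), (b) and (c) implies that there is a code.
\end{lemma}

We prove this in Sections \ref{acc} and \ref{inacc}. The next lemma contains all we need to know about $T$, and it holds for every $\kappa$.

\begin{lemma}\label{capture}
In $V$, let $\langle E_t:t\in\seq\rangle$ be a sequence of large sets. Then there is $r\in T$ such that $\nxt(t,T)\in E_t$ for every $t\in\splitting(T)$ extending $r$.
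\end{lemma}

\begin{proof}
By shrinking $E_t$ we may assume that it is closed under extending both coordinates. In $V$, let
\[
\mathcal D:=\{S\in\sacks:\forall t\in\splitting(S)\ (\nxt(t,S)\in E_t)\}.
\]
This set is dense. Indeed, given $S$, build an embedding $e$ into $S$ as follows. When $t=e(\sigma)$ is known, take a pair in $E_t\cap(S_{t\conc0}\times S_{t\conc1})$ and extend its members to splitting nodes $e(\sigma\conc0)\supseteq t\conc0$ and $e(\sigma\conc1)\supseteq t\conc1$. Then $S^e\in\mathcal D$.

Now force over $N$ with the nodes of $T$, ordered by extension. This forcing is $<\kappa$-closed, so the branch $\dot x$ that it adds is $\sacks$-generic over $V$. Hence there are $r\in T$ and $S\in\mathcal D$ with $r\Vdash\dot x\in[S]$. Every node of $T$ forces itself to be an initial segment of $\dot x$, so $T_r\subseteq S$. If $t\supseteq r$ splits in $T$, then it splits in $S$, and $\nxt(t,T)$ extends $\nxt(t,S)\in E_t$ in both coordinates.
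\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Fix a code $\{F_i:i<\mu\}$ in $V$. Recall that $N$ has no new sequences of length $<\kappa$ of elements of $V$. Working in $N$, enumerate $T$ as $\{r_\alpha:\alpha<\kappa\}$. We build increasing sequences $\langle z^i_\alpha:\alpha<\kappa\rangle$ in $\seq$, simultaneously for all $i<\mu$. Start with $z^i_0=\emptyset$ and take unions at limits. At step $\alpha$, choose a splitting node $t_\alpha\supseteq r_\alpha$ of $T$ so long that all the $z^i_\alpha$ belong to $\{s_\xi:\xi<|t_\alpha|\}$, and put
\[
z^i_{\alpha+1}:=z^i_\alpha\conc F_i(\nxt(t_\alpha,T))\conc0.
\]
Let $z^i:=\bigcup_{\alpha<\kappa}z^i_\alpha\in2^\kappa$.

Every open dense $D\in V$ is met by some $z^i$. To see this, note that the sets
\[
D_t:=\{w\in\seq:\forall\xi<|t|\ (s_\xi\conc w\in D)\}
\]
are open dense, and apply Lemma \ref{capture} to $E_t:=\bigcup_{i<\mu}F_i^{-1}[D_t]$. If $r_\alpha$ is the node it provides, then $F_i(\nxt(t_\alpha,T))\in D_{t_\alpha}$ for some $i$, and so $z^i_{\alpha+1}\in D$.

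Suppose that no $z^i$ is Cohen over $V$, and pick open dense sets $D^i\in V$ such that $z^i$ does not meet $D^i$. The sequence $\langle D^i:i<\mu\rangle$ is in $V$. So $\bigcap_{i<\mu}D^i$ is an open dense set in $V$ that no $z^i$ meets, a contradiction.
\end{proof}

\begin{corollary}
Under (a), (b) or (c), every $<\kappa$-closed amoeba for $\sacks$, that is, every $<\kappa$-closed forcing adding an absolute generic tree, adds a Cohen $\kappa$-real.
\end{corollary}

\begin{remark}\label{gap}
We describe the gap in \cite{Lag19}, using the notation and numbering of the arXiv version. There one fixes disjoint stationary sets $S_\tau$, for $\tau\in\seq$. A tree carries the string $\tau_\alpha$ if its leftmost splitting node of order $\alpha+1$ has length in $S_{\tau_\alpha}$. Lemma 13 of that paper gives densely many trees $T_A$ whose strings lead into a given open dense set.

The last paragraph of the proof of Theorem 12 applies this property to the strings of a \emph{subtree} $T^i\leq T_A$. But the strings of a subtree can be prescribed at will, as Remark 15 there observes. The proof allows the $T^i$ to be arbitrary club Sacks subtrees of certain trees $B(s)$, so we may choose them with every string equal to $\langle0\rangle$. The sequence $z$ defined there is then constantly $0$, and hence not Cohen.
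\end{remark}

\subsection{Codes for accessible $\kappa$}\label{acc}

\begin{proof}[Proof of the Coding Lemma for $\kappa=\mu^+$]
Let $\{F_i(u,v):i<\mu\}$ list the set $\{s_\xi:\xi\leq|u|\}$. If $s_\xi\in D$, then every pair $(u,v)$ with $|u|\geq\xi$ lies in $\bigcup_{i<\mu}F_i^{-1}[D]$, so this set is large.
\end{proof}

The next argument covers weakly inaccessible $\kappa$ as well. It produces a code with a single map, in which $v$ points to the places where $u$ is to be read.

\begin{proof}[Proof of the Coding Lemma under (a)]
Let $\mu<\kappa$ be least with $2^\mu=\kappa$. Since $\kappa$ is regular, $2^{<\mu}$ has size $<\kappa$.

Every $S\in\sacks$ has a level of size $\kappa$. Indeed, if $e$ is an embedding into $S$, then the lengths of the $e(\sigma)$, for $\sigma\in2^{<\mu}$, are bounded by some $\delta<\kappa$. So the $\kappa$ pairwise incomparable nodes $e(\sigma)$, for $\sigma\in2^\mu$, extend to distinct nodes of length $\delta$.

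Let $K(S)=S\cap2^{\delta(S)}$ be the first level of size $\kappa$, and put $S^-:=S\cap2^{<\delta(S)}$. Then $S^-$ has size $<\kappa$ and $\delta(S)$ is a limit ordinal. As $S$ is $<\kappa$-closed, $S^-$ determines $K(S)$, so there are only $\kappa$ sets of the form $K(S)$. Bernstein's construction gives $c:\seq\to\kappa$ mapping each of them onto $\kappa$. Let $F(u,v)$ be the concatenation, in order, of the strings
\[
s_{c(u\restric c(v\restric\alpha))}\qquad(\alpha\leq|v|).
\]
To see that $\{F\}$ is a code, fix an open dense $D$ and $S_0,S_1\in\sacks$. Make the following choices.
\begin{enumerate}
\item Pick $u_0\in S_0$ with $|u_0|\geq c(y)$ for all $y\in S_1^-$, and put $R:=(S_0)_{u_0}$. Every node of $K(R)$ extends $u_0$.
\item Pick $v\in K(S_1)$ with $c(v)=\delta(R)$. For $u'\supseteq u_0$ and $v'\supseteq v$, the terms of $F(u',v')$ with $\alpha<|v|$ depend only on $u_0$ and $v$. Call their concatenation $w$.
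\item Pick $\xi$ with $w\conc s_\xi\in D$, and then $u\in K(R)$ with $c(u)=\xi$.
\end{enumerate}
If $u'\supseteq u$ and $v'\supseteq v$, then the term of $F(u',v')$ with $\alpha=|v|$ is $s_{c(u)}=s_\xi$. So $F(u',v')$ extends $w\conc s_\xi$ and lies in $D$.
\end{proof}

\subsection{Codes for inaccessible $\kappa$}\label{inacc}

In this section $\kappa$ is inaccessible, and strong limit cardinals are understood to be uncountable.

A \emph{pattern} is a function from a nonempty bounded interval of $\kappa$ to $2$. For $\delta\leq\kappa$, a \emph{$\delta$-message} is a sequence $\langle p_\xi:\xi<\delta\rangle$ of patterns whose domains are subsets of $\delta$, each lying entirely below all the later ones. In particular the domain of $p_\xi$ starts at or above $\xi$. A function $w$ \emph{serves} the message if $p_\xi\subseteq w$ for some $\xi$.

\begin{claim}\label{serve}
Let $Y\subseteq\kappa$ be a set of strong limit cardinals such that $Y\cap\beta$ is nonstationary in $\beta$ for every inaccessible $\beta<\kappa$. For $\delta\in Y$ let $m_\delta=\langle p^\delta_\xi:\xi<\delta\rangle$ be a $\delta$-message. Then for all $\gamma<\beta<\kappa$ there are $w_n:[\gamma,\beta)\to2$, for $n<\omega$, such that each $m_\delta$ with $\delta\in Y\cap(\gamma,\beta]$ is served by some $w_n$.
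\end{claim}

\begin{proof}
Call $X\subseteq Y\cap(\gamma,\beta]$ \emph{small} if its size is less than each of its elements. We first show that a single $w:[\gamma,\beta)\to2$ serves all $m_\delta$ with $\delta$ in a given small $X$.

At steps $\xi=\gamma,\gamma+1,\dots$ choose, among the $\delta\in X$ not chosen before, one for which the domain of $p^\delta_\xi$ ends first, and select this pattern. Stop when $X$ is exhausted. Since $\min X$ is a cardinal above both $\gamma$ and the size of $X$, all steps $\xi$ are below $\min X$. If $\delta$ is chosen at step $\xi$ and $\delta'$ at step $\xi'>\xi$, then $p^\delta_\xi$ ends no later than $p^{\delta'}_\xi$, which lies below $p^{\delta'}_{\xi'}$. So the selected patterns have pairwise disjoint domains inside $[\gamma,\beta)$, and we let $w$ extend their union.

We now prove the claim by induction on $\beta$, for all $\gamma$. If $Y\cap(\gamma,\beta]$ is empty there is nothing to do. If it is contained in $(\gamma,\beta']$ for some $\beta'<\beta$, extend the functions obtained for $\beta'$ arbitrarily. Otherwise $\beta$ is a strong limit cardinal, and we choose a club $C\subseteq\beta$ with least element $\gamma$ as follows:
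\begin{itemize}
\item if $\beta$ is inaccessible, $C\setminus\{\gamma\}$ is disjoint from $Y$;
\item if $\beta$ is singular, $C$ has order type $\cf(\beta)$ and its second element is above $\cf(\beta)$.
\end{itemize}
In both cases $X:=Y\cap(\gamma,\beta]\cap(C\cup\{\beta\})$ is small. Let $w_0$ serve its messages. For consecutive elements $\alpha<\alpha'$ of $C$, the induction hypothesis gives functions $w^\alpha_n:[\alpha,\alpha')\to2$. Put $w_{n+1}:=\bigcup_{\alpha\in C}w^\alpha_n$. This works, because every $\delta\in Y\cap(\gamma,\beta]$ outside $X$ lies in one of the intervals $(\alpha,\alpha')$.
\end{proof}

\begin{claim}\label{guess}
Assume (b) or (c). There are a stationary set $Z\subseteq\kappa$ of strong limit cardinals and sets $A_\delta\subseteq2^\delta$ of size at most $\delta$, for $\delta\in Z$, such that for every $u\in\seq$ the set
\[
Y_u:=\{\delta\in Z:\delta\leq|u|\text{ and }u\restric\delta\notin A_\delta\}
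\]
has nonstationary intersection with every inaccessible $\beta<\kappa$.
\end{claim}

\begin{proof}
Under (b), intersect the given set with the club of strong limit cardinals and put $A_\delta:=\emptyset$.

Under (c), let $Z$ be the set of strong limit cardinals below $\kappa$ of cofinality $\omega$. For $\delta\in Z$ choose $\eta_\delta<\delta^+$ such that $L_{\eta_\delta}$ contains a cofinal map $\omega\to\delta$, and put $A_\delta:=2^\delta\cap L_{\eta_\delta}$. It suffices to consider an inaccessible $\beta<\kappa$ and $u\in2^\beta$. Then $u\in L_{\beta^+}$, and for club many $\delta<\beta$ there is $M\prec L_{\beta^+}$ with $u,\beta\in M$ and $M\cap\beta=\delta$. By condensation, $M$ collapses to some $L_\eta$, which contains $u\restric\delta$ but no cofinal map $\omega\to\delta$. If such a $\delta$ is in $Z$, then $\eta<\eta_\delta$, and so $u\restric\delta\in A_\delta$.
\end{proof}

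\begin{proof}[Proof of the Coding Lemma for inaccessible $\kappa$ under (b) or (c)]
Take $Z$, $A_\delta$ and $Y_u$ from Claim \ref{guess}. Let $\delta\in Z$. There are at most $2^\delta$ many $\delta$-messages. There are also at most $2^\delta$ sets $S\cap2^\delta$ with $S\in\sacks$, since each is determined by a subset of $2^{<\delta}$, which has size $\delta$. By Bernstein's construction we can assign a $\delta$-message $m(u)$ to each $u\in2^\delta$ so that, whenever $S\cap2^\delta$ has size $2^\delta$, every $\delta$-message is $m(u)$ for some $u\in(S\cap2^\delta)\setminus A_\delta$.

For $u\neq\emptyset$, apply Claim \ref{serve} to $Y_u$, the messages $m(u\restric\delta)$ and the interval $[0,|u|)$. Put $F_n(u,v):=w_n$, and put $F_n(\emptyset,v):=\emptyset$. We check that $\{F_n:n<\omega\}$ is a code; the second coordinate plays no role.

Fix an open dense $D$ and $S_0\in\sacks$. For each $\alpha<\kappa$ we have $2^\alpha<\kappa$, so there is a nonempty $\tau$ with $s\conc\tau\in D$ for all $s\in2^\alpha$. Placing $\tau$ at position $\alpha$ gives a pattern such that every element of $\seq$ containing it is in $D$. Hence there is a $\kappa$-message $\langle p_\xi:\xi<\kappa\rangle$ consisting of such patterns.

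Let $e$ be an embedding into $S_0$. For club many $\delta$, the sequence $\langle p_\xi:\xi<\delta\rangle$ is a $\delta$-message and $e$ maps $2^{<\delta}$ into $2^{<\delta}$. Take such a $\delta$ in $Z$. Then $e$ maps $2^\delta$ injectively into $S_0\cap2^\delta$, so there is $u\in(S_0\cap2^\delta)\setminus A_\delta$ with $m(u)=\langle p_\xi:\xi<\delta\rangle$. For every $u'\supseteq u$ and every $v'$ we have $\delta\in Y_{u'}$. So some $F_n(u',v')$ contains one of the $p_\xi$, and therefore lies in $D$.
\end{proof}

\section{Concluding remarks}

The table shows the cases in which the statement of \cite[Theorem 12]{Lag19} is proved here.

\begin{center}
\begin{tabular}{|l|l|}
\hline
\textsc{Hypothesis in $V$} & \textsc{Code}\\
\hline
$\kappa=\mu^+$ & $\mu$ maps, by enumeration\\
\hline
$\kappa$ not inaccessible & one map\\
\hline
$\kappa$ inaccessible with (b), e.g.\ not Mahlo & countably many maps\\
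\hline
$\kappa$ inaccessible with (c), e.g.\ $V=L$ & countably many maps\\
\hline
\end{tabular}
\end{center}

In the remaining case $\kappa$ is Mahlo, each of its stationary subsets reflects at an inaccessible, and $\seq\not\subseteq L$. There we can only show the following weaker fact, which is also suggested in \cite{Lag19}.

\begin{proposition}
For every $\kappa$, if $N$ is a $<\kappa$-closed forcing extension of $V$ containing an absolute $\sacks$-generic tree $T$ over $V$, then $N$ contains a dominating $\kappa$-real over $V$.
\end{proposition}

\begin{proof}
Enumerate $T$ as $\{r_\xi:\xi<\kappa\}$. For $\xi<\alpha<\kappa$ choose a splitting node $t_{\xi,\alpha}\supseteq r_\xi$ of length at least $\alpha$. Let $d(\alpha)$ exceed the lengths of the first coordinates of all $\nxt(t_{\xi,\alpha},T)$ with $\xi<\alpha$. Given an increasing $f\in\kappa^\kappa\cap V$, apply Lemma \ref{capture} to $E_t:=\{(u,v):|u|>f(|t|)\}$. If $r_\xi$ is the resulting node, then $d(\alpha)>f(\alpha)$ for all $\alpha>\xi$.
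\end{proof}

It is asked in \cite[Section 5]{KKLW23} whether every $<\kappa$-closed forcing that adds a dominating $\kappa$-real adds a Cohen $\kappa$-real. As far as we know this is still open. By the proposition, a positive answer would remove the hypotheses (a)--(c) from Theorem \ref{thm}, and a counterexample in the remaining case would give a negative answer.

\begin{question}
Does Theorem \ref{thm} hold without (a)--(c)? In particular, does it hold for measurable $\kappa$?
\end{question}

\end{document}
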